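\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{corollary}[theorem]{Corollary}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vvol}{vol}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\epsilon\varepsilon
\newcommand\ii{\mathbf i}
\newcommand\GL{\mathrm{GL}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\def\co{\colon\thinspace}

\begin{document}

\title[Ray--Singer torsion by cutting and pasting]
{Complex valued Ray--Singer torsion\\ by cutting and pasting}
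\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Burghelea and Haller that, in odd
dimensions, the complex valued analytic torsion agrees up to sign with the
Milnor--Turaev torsion. Hadamard's factorization theorem shows that the quotient
of the two torsions is invariant under cutting and pasting, and surgery does the
rest. The proof uses no Witten deformation and no boundary value problems, and it
does not assume the Cheeger--M\"uller theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $E$ be a flat complex vector bundle of rank $r$ over a closed Riemannian
manifold $(M,g)$ of odd dimension $n$, and let $b$ be a smooth field of
non-degenerate symmetric bilinear forms on its fibers. The form $b$ need not be
parallel, and $M$ need not be connected or orientable. Integrating the pointwise
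pairing defined by $g$ and $b$ gives a symmetric bilinear form $\beta$ on the
de~Rham complex $(\Omega(M;E),d)$. We write $d^\sharp$ for the transpose of $d$
with respect to $\beta$, and
$$
\Delta:=dd^\sharp+d^\sharp d.
$$
This operator is of Laplace type, but in general it is not selfadjoint. Let
$\Delta_q$ be its restriction to $q$-forms, and ${\det}'(\Delta_q)$ the zeta
regularized product of the non-zero eigenvalues of $\Delta_q$. The generalized
kernel $\Omega(0)$ of $\Delta$ is a finite dimensional subcomplex which carries
the cohomology, and $\beta$ is non-degenerate on it.

Now take a Morse--Smale gradient vector field $X$ with zero set $\mathcal X$. The
values of $b$ on $\mathcal X$ define a bilinear form on the Morse complex
$C(X;E)$, and integration over the unstable manifolds is a quasi-isomorphism
$\Int\co\Omega(M;E)\to C(X;E)$. A finite dimensional complex $V$ with a graded
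non-degenerate symmetric bilinear form determines a bilinear form $\tau_V$ on the
line $\det H(V)=\det V$. For a quasi-isomorphism $V\to C$ of two such complexes we
put $\tau(V\to C):=\tau_V/\tau_C\in\C^\times$. The quotient of the analytic by
the combinatorial torsion is the number
\begin{multline}\label{E:S}
\cS:=\tau\bigl(\Omega(0)\xrightarrow{\Int}C(X;E)\bigr)
\cdot\prod_q{\det}'(\Delta_q)^{(-1)^qq}
\\\cdot\exp\Bigl(-2\int_{M\setminus\mathcal X}\omega_{E,b}\wedge(-X)^*\Psi_g\Bigr).
\end{multline}
Here $\omega_{E,b}=-\frac12\tr(b^{-1}\nabla^Eb)$ is the Kamber--Tondeur form, and
$\Psi_g$ is the Mathai--Quillen form, of which we only need that it is built
locally from $g$. In general the integral has to be regularized. It is an ordinary
integral if $b$ is parallel near $\mathcal X$.

The starting point, here as in the earlier proofs, is that $\cS$ is an invariant.
This combines the anomaly formula \cite[Theorem~4.2]{BH07} with the invariance of
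the Milnor--Turaev torsion, see \cite[Theorem~3.5]{BH07}. Both are stated there
for manifolds of Euler characteristic zero, which covers odd $n$.

\begin{theorem}[\cite{BH07}]\label{T:anom}
The number $\cS$ does not change when $g$ and $X$ are replaced by other choices,
or when $b$ is changed by a homotopy. It may therefore be written $\cS_{E,[b]}$.
\end{theorem}

\begin{remark}\label{R:pos}
By \eqref{E:S}, $\cS$ is multiplicative under disjoint unions and direct sums. If
$(E,b)$ is the complexification of a real flat bundle with a Euclidean metric, then
all factors in \eqref{E:S} are positive, so $\cS_{E,[b]}>0$.
\end{remark}

Burghelea and Haller conjectured that $\cS_{E,[b]}=1$, see
\cite[Conjecture~5.1]{BH07}. This is the bilinear counterpart of the theorems of
Cheeger \cite{C79}, M\"uller \cite{M78} and Bismut--Zhang \cite{BZ92}. Our purpose
is a new proof of their main result in \cite{BH06}.

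\begin{theorem}\label{T:main}
Let $M$ be a closed manifold of odd dimension, $E$ a flat complex vector bundle over
$M$, and $b$ a fiberwise non-degenerate symmetric bilinear form on $E$. Then
$\cS_{E,[b]}=\pm1$.
\end{theorem}

The proof in \cite{BH06} follows \cite{BFK96}. It extends
Witten--Helffer--Sj\"ostrand theory to non-selfadjoint Laplacians, and it relies on
a Mayer--Vietoris formula and on asymptotic expansions for determinants of operators
elliptic with parameter. Su and Zhang \cite{SZ08} proved the whole conjecture by
carrying over the Witten deformation and the local index estimates of \cite{BZ92}.
In the Hermitian case Braverman \cite{Br03} removed the Mayer--Vietoris formula from
\cite{BFK96}, while keeping the Witten deformation and the expansions with parameter.

None of these tools appears below, and no determinant is ever evaluated, not even on
the circle. Besides Theorem~\ref{T:anom} and standard Morse theory we use the
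resolvent bound and the locality of the heat expansion for a fixed operator on a
closed manifold, the basic properties of regularized Fredholm determinants, and
Hadamard's factorization theorem. By Remark~\ref{R:pos}, the odd dimensional
Cheeger--M\"uller and Bismut--Zhang theorems are among the consequences.

Here is the plan. In Section~\ref{S:cut} we cut two manifolds along a common
hypersurface, exchange two of the halves, and show that the product of the two values
of $\cS$ is unchanged. The two ways of gluing are the cases $s=0$ and $s=\pi/2$ of a
gluing by a rotation through an angle $s$. Since $b$ is bilinear, $s$ may be complex.
If a Fredholm determinant is used in place of the zeta determinant, the quotient of
the torsions becomes an entire function of $s$ which has finite order and no zeros.
It is thus the exponential of a polynomial. The gluing is even and periodic in $s$,
and this lets us eliminate the polynomial. In Section~\ref{S:bord} we deduce that
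$\cS=1$ on boundaries. Since $M\sqcup M$ bounds a cylinder, $\cS^2=1$. The appendix,
which is not needed for Theorem~\ref{T:main}, determines the sign with the help of a
theorem of Suslin.

Several ideas are borrowed. The reduction by surgery on $M\sqcup M$ is that of Cheeger
\cite{C79} and M\"uller \cite{M78}, and the relation between cutting and pasting and
bordism is the subject of \cite{KKNO73}. The closest analytic precedent is Vishik's
deformation of transmission conditions \cite{V95}, in the form given by Lesch
\cite{Le13}, who passes to a fixed domain by a gauge transformation. These authors
work with selfadjoint operators and compute the variation of the torsion. Rotating two
collars into each other is a device from relative index theory, see \cite{Bu95}.
Holomorphic dependence on the flat connection was used in \cite{BK07} and \cite{BH07}
to derive cases of the conjecture from \cite{BZ92}. The product \eqref{E:PV} below is a
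Pauli--Villars regularization \cite{PV49}, and a similar quotient of determinants occurs
in \cite{Br03}. What appears to be new is the use of finite order and periodicity in
place of a variation formula.

\section{Cutting and pasting}\label{S:cut}

We fix the rank $r$, and write $\cS(M)$ for $\cS_{E,[b]}$ when the pair $(E,b)$ is
understood. The \emph{standard pair} is the product bundle $\C^r$ with the trivial
connection and the form $\sum_iv_iw_i$. For a closed $n$-manifold $N$ with the standard
pair we write $\sigma(N)$ instead of $\cS(N)$. By Remark~\ref{R:pos}, $\sigma(N)>0$.

Let $Y$ be a closed manifold of dimension $n-1$. Let $A_1,A_2,B_1,B_2$ be compact
$n$-manifolds with boundary $Y$. We assume that each of these four pieces has a collar
$Y\times[0,1]$, with the boundary at $t=0$, and carries a pair $(E,b)$ which is
identified with the standard pair over the collar. Gluing along $Y$ gives closed
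manifolds $A_i\cup B_j$ with pairs $(E,b)$. This section is devoted to the following
result.

\begin{theorem}\label{T:cut}
In this situation
$$
\cS(A_1\cup B_1)\,\cS(A_2\cup B_2)=\cS(A_1\cup B_2)\,\cS(A_2\cup B_1).
$$
\end{theorem}

The choice $A_1=B_1=U$ and $A_2=B_2=V$, with standard pairs, gives
\begin{equation}\label{E:double}
\sigma(U\cup U)\,\sigma(V\cup V)=\sigma(U\cup V)^2.
\end{equation}
This relation already determines the values of $\sigma$ which we will need.

\begin{corollary}\label{C:spheres}
If $a$ is odd and $N$ is a closed manifold of dimension $n-a$, then
$\sigma(S^a\times N)=1$.
\end{corollary}

\begin{proof}
Divide $S^1$ into four arcs. Let $U$ be the product of $N$ with two opposite arcs, and
$V$ the product of $N$ with the other two. Each of the doubles consists of two copies of
$S^1\times N$, so \eqref{E:double} reads $\sigma(S^1\times N)^4=\sigma(S^1\times N)^2$.
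Since $\sigma>0$, this settles $a=1$. For $a\geq3$ take $U=S^1\times D^{a-1}\times N$ and
$V=D^2\times S^{a-2}\times N$. Then
$$
\sigma(S^a\times N)^2=\sigma(S^1\times S^{a-1}\times N)\,\sigma(S^{a-2}\times S^2\times N),
$$
and the right hand side is $1$ by induction on $a$.
\end{proof}

For the rest of the section we put $A:=A_1\sqcup A_2$, $B:=B_1\sqcup B_2$,
$$
M:=(A_1\cup B_1)\sqcup(A_2\cup B_2),\qquad
\tilde M:=(A_1\cup B_2)\sqcup(A_2\cup B_1),
$$
and we drop $E$ and $X$ from the notation. We have to show that $\cS(M)=\cS(\tilde M)$.

\subsection*{Morse data adapted to the cut}

Theorem~\ref{T:anom} leaves us free to choose $g$ and $X$. All metrics will be Euclidean
in Morse charts around the critical points. Pick a Morse function $f_Y$ and a metric $g_Y$
on $Y$ which satisfy the Smale condition. On each of the four pieces extend
$$
f=f_Y+t^2/2,\qquad g=g_Y+dt^2
$$
from the collar to a Morse function and a metric, and set $X:=-\grad_gf$. This vector field
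is tangent to $Y$, so its flow preserves each piece. The unstable manifold of a zero in $Y$
lies in $Y$, and it is transverse to all stable manifolds because of the product structure.
For the other zeros transversality is achieved by perturbing $g$ away from the collar and
the zeros \cite{Sm61}. This is done in each piece separately, so the same data serve for $M$,
for $\tilde M$, and for the double of $A$.

After a homotopy supported away from the collars, $b$ is parallel near all zeros. The
integral in \eqref{E:S} is then a sum of four ordinary integrals, one for each piece. Hence
\emph{the exponential factor in \eqref{E:S} is the same for $M$ and $\tilde M$.}

Each of $A$, $B$ and $Y$ contains the closed unstable manifolds of its zeros. We therefore
have Morse complexes $C(A)$, $C(B)$ and $C(Y)$. Restriction to the boundary gives chain maps
$$
C(A)\to C(Y)\oplus C(Y)\leftarrow C(B),
$$
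and these are compatible with the integration maps $\Omega(A)\to C(A)$ and
$\Omega(B)\to C(B)$. The integration maps are continuous in the $C^0$-norm, since the
unstable manifolds are the cells of a finite CW-decomposition and have finite volume
\cite{La92}. Moreover, $\Omega(A)\to C(A)$ is a quasi-isomorphism. Indeed, in cohomology it
is the reflection invariant part of the integration map of the double of $A$.

\subsection*{Gluing by a rotation}

Over the two collars of $A$, or of $B$, a form is a pair $(w_1,w_2)$ of $\C^r$-valued forms
on $Y\times[0,1]$. On such pairs, and on $C(Y)\oplus C(Y)$, define
$$
J(w_1,w_2):=(-w_2,w_1),\qquad e^{sJ}=\cos s+J\sin s,\quad s\in\C.
$$
As $J$ is skew, $e^{sJ}$ preserves the bilinear forms for all complex $s$. Consider the
complexes
\begin{align*}
\Omega_s&:=\bigl\{(v,w)\in\Omega(A)\oplus\Omega(B)\bigm|
\text{$v$ and $e^{-sJ}w$ fit together smoothly in $M$}\bigr\},
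\\
C_s&:=\bigl\{(v,w)\in C(A)\oplus C(B)\bigm|v|_{\partial A}=e^{-sJ}w|_{\partial B}\bigr\}.
\end{align*}
The first condition concerns the forms near the boundary only. We equip $\Omega_s$ with the
bilinear form obtained by integrating over $A$ and $B$, and $C_s$ with the one obtained by
summing over the zeros in $A$ and in $B\setminus\partial B$. Integration on the two halves
restricts to a chain map
\begin{equation}\label{E:Ints}
\Int_s\co\Omega_s\to C_s.
\end{equation}

\begin{lemma}\label{L:family}
The map \eqref{E:Ints} is a quasi-isomorphism for every $s\in\C$. Up to isomorphisms of
complexes which preserve the bilinear forms, it is unchanged when $s$ is replaced by $s+2\pi$
or by $-s$, it is the integration map of $M$ for $s=0$, and it is that of $\tilde M$ for
$s=\pi/2$.
\end{lemma}

\begin{proof}
Periodicity and the case $s=0$ are clear. Multiplication by $-1$ on $A_2$ and $B_2$
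anticommutes with $J$, so it exchanges $s$ and $-s$. For $s=\pi/2$ the gluing condition is
$(w_1,w_2)=(-v_2,v_1)$, and multiplication by $-1$ on $B_1$ turns it into that of $\tilde M$.

The projections $\Omega_s\to\Omega(A)$ and $C_s\to C(A)$ are onto. Their kernels consist of
the forms on $B$ which vanish to infinite order on $\partial B$, and of the cochains on $B$
which vanish on $\partial B$. Thus the map between the kernels does not depend on $s$. It is a
quasi-isomorphism by the five lemma for $s=0$. A second application of the five lemma gives the
first assertion for all $s$.
\end{proof}

We now move this family to fixed vector spaces. Forgetting $w|_{\partial B}$ identifies $C_s$
with the graded vector space $C:=C(M)$. Choose a smooth function $\rho(t)$ on the collars of $B$
which is $1$ near $t=0$ and $0$ near $t=1$. Then $e^{s\rho J}$ extends by the identity to all of
$B$, and $(v,w)\mapsto(v,e^{s\rho J}w)$ identifies $\Omega(M)$ with $\Omega_s$. Both
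identifications preserve the bilinear forms. The differential of $\Omega_s$ and its transpose
become
$$
d_s=d+s\,d\rho\wedge J,\qquad d_s^\sharp=d^\sharp-s\,\iota_{\grad\rho}J,
$$
and so
\begin{equation}\label{E:pencil}
\Delta_s:=d_sd_s^\sharp+d_s^\sharp d_s=\Delta+sL_1+s^2L_2.
\end{equation}
Here $\Delta$ is the Laplacian of $M$. The operators $L_1$ and $L_2$ are not local, since $J$
exchanges two collars. All we need is that they are bounded from $\cH^{l+1}$ to $\cH^l$ for every
$l$, where $\cH^l$ denotes the Sobolev space of forms on $M$.

Fix an integer $k>n/2+1$ and put $\cH:=\cH^k$, so that $\cH\subseteq C^1$. An entire function,
possibly with values in a Banach space, has \emph{finite order} if its norm is at most
$c\exp(|s|^c)$ for some $c$. By the formulas above, the differential $\delta_s$ of $C_s$ and the
bounded operators $\Int_s\co\cH\to C$ and $d_s\co\cH\to\cH^{k-1}$ are entire functions of $s$ of
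finite order.

\subsection*{Spectral subcomplexes}

We regard $\Delta_s$ as an operator in $\cH$ with domain $\cH^{k+2}$, and write
$R_s(\mu):=(\Delta_s+\mu)^{-1}$. Put $p:=n+1$. The inclusion $\cH^{k+1}\to\cH$ then belongs to the
Schatten class $\cI_p$.

\begin{lemma}\label{L:spec}
(i) For $s$ in a bounded set, $R_s(\mu)$ exists for all large $\mu>0$. As $\mu\to+\infty$, the
operators $L_iR_s(\mu)$ stay bounded in $\cI_p$ and tend to zero in operator norm, uniformly in
such $s$.

(ii) The spectrum of $\Delta_s$ is discrete. The generalized eigenspaces are mutually orthogonal
finite dimensional subcomplexes of $(\Omega(M),d_s)$ on which $\beta$ is non-degenerate. The
inclusion of the generalized kernel $\Omega_s(0)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $j=0,1,2$ the norm of $R_0(\mu)\co\cH\to\cH^{k+j}$ is $O(\mu^{j/2-1})$, see
\cite[Section~9]{S01}. The case $j=1$ and the identity
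$$
R_s(\mu)=R_0(\mu)\bigl(1+(sL_1+s^2L_2)R_0(\mu)\bigr)^{-1}
$$
show that $R_s(\mu)$ exists and obeys the same bounds. The bounds for $j=2$ and $j=1$ give (i).

In particular $\Delta_s$ has compact resolvent. If $(\Delta_s+\mu)w$ is smooth, then so is $w$, by
\eqref{E:pencil}, elliptic regularity for $\Delta$, and induction on the Sobolev index. Hence the
generalized eigenvectors are smooth and the resolvent preserves $\Omega(M)$. There it is
$\beta$-symmetric and commutes with $d_s$ and $d_s^\sharp$. The spectral projections inherit these
properties, which proves the statement on the eigenspaces. Finally, $d_s^\sharp\Delta_s^{-1}$
contracts the spectral complement of $\Omega_s(0)$.
\end{proof}

We may thus define
$$
\tau(s):=\tau\bigl(\Omega_s(0)\xrightarrow{\Int_s}C_s\bigr)\in\C^\times.
$$
By Lemma~\ref{L:family}, both $\tau(s)$ and the eigenvalues of $\Delta_s$ in each degree, with their
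multiplicities, are invariant under $s\mapsto s+2\pi$ and $s\mapsto-s$.

\subsection*{Characteristic functions}

We will use two determinants of $\Delta_{s,q}+\mu$, where the index $q$ indicates the restriction
to $q$-forms. The following notion covers both.

\begin{definition}\label{D:char}
An entire function $F\not\equiv0$ is a \emph{characteristic function} of $\Delta_{s,q}$ if
\begin{equation}\label{E:char}
\partial_\mu^p\log F(\mu)=(-1)^{p-1}(p-1)!\sum_\nu(\nu+\mu)^{-p},
\end{equation}
where $\nu$ runs through the eigenvalues of $\Delta_{s,q}$, repeated according to algebraic
multiplicity.
\end{definition}

By Lidskii's theorem the sum is the trace of $R_s(\mu)^p$ in degree $q$. Comparing poles in
\eqref{E:char}, we see that the zeros of $F$ are the numbers $-\nu$, with the same multiplicities.
Two characteristic functions of the same operator differ by a factor $e^{P(\mu)}$, where $P$ is a
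polynomial of degree less than $p$.

The zeta determinant is needed only for the Laplacians $\Delta$ and $\tilde\Delta$ of the closed
manifolds $M$ and $\tilde M$.

\begin{lemma}\label{L:zeta}
The zeta regularized determinants $D_q(\mu):=\det(\Delta_q+\mu)$ and
$\tilde D_q(\mu):=\det(\tilde\Delta_q+\mu)$ are characteristic functions of $\Delta_{0,q}$ and
$\Delta_{\pi/2,q}$. Their first non-zero Taylor coefficients at $\mu=0$ are ${\det}'(\Delta_q)$ and
${\det}'(\tilde\Delta_q)$. Moreover, $\tilde D_q(\mu)/D_q(\mu)\to1$ as $\mu\to+\infty$.
\end{lemma}

\begin{proof}
Recall that $\tr e^{-t\Delta_q}\sim\sum_{j\geq0}a_jt^{j-n/2}$ as $t\to0$, where each $a_j$ is the
integral of a density determined locally by the operator \cite[Chapter~2]{BGV92}. For $a>0$ and
$\Re\mu>-a$ put $\zeta(z,\mu):=\sum_{\Re\nu>a}(\nu+\mu)^{-z}$. By the Mellin transform this function
continues meromorphically in $z$, and it is holomorphic in both variables near $z=0$. By definition,
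$$
D_q(\mu)=e^{-\partial_z\zeta(0,\mu)}\prod_{\Re\nu\leq a}(\nu+\mu).
$$
Since $a$ is arbitrary, $D_q$ is entire, and its leading coefficient at $0$ is as stated. Equation
\eqref{E:char} follows by differentiating
$$
\partial_\mu^p\zeta(z,\mu)=(-1)^pz(z+1)\cdots(z+p-1)\,\zeta(z+p,\mu)
$$
at $z=0$. The same applies to $\tilde D_q$.

As $M$ and $\tilde M$ consist of the same four pieces, they have the same coefficients $a_j$. Hence
$\theta(t):=\tr e^{-t\tilde\Delta_q}-\tr e^{-t\Delta_q}$ satisfies $|\theta(t)|\leq cte^{ct}$ for some
$c$ and all $t>0$. For large $\mu$ the Mellin transform therefore gives
$$
\tilde D_q(\mu)/D_q(\mu)=\exp\Bigl(-\int_0^\infty e^{-t\mu}\theta(t)\frac{dt}t\Bigr),
$$
and this tends to $1$.
\end{proof}

For general $s$ we use the regularized Fredholm determinant
$$
{\det}_p(1+T):=\det\Bigl((1+T)\exp\sum_{j=1}^{p-1}\frac{(-T)^j}j\Bigr),\qquad T\in\cI_p.
$$
We recall its classical properties from \cite[Section~XI.9]{DS63} and \cite{Si77}. It is holomorphic
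on $\cI_p$, and it vanishes exactly where $1+T$ is not invertible. The operator
${\det}_p(1+T)(1+T)^{-1}$ extends holomorphically to all of $\cI_p$. Carleman's inequalities state that
\begin{equation}\label{E:carleman}
|{\det}_p(1+T)|+\bigl\|{\det}_p(1+T)(1+T)^{-1}\bigr\|\leq c\exp\bigl(c\|T\|_{\cI_p}^p\bigr),
\end{equation}
with $c$ depending only on $p$. If $T$ depends holomorphically on a parameter and $1+T$ is invertible,
then
\begin{equation}\label{E:dlog}
\partial\log{\det}_p(1+T)=\tr\Bigl((\partial T)(1+T)^{-1}-\sum_{j=0}^{p-2}(\partial T)(-T)^j\Bigr).
\end{equation}
The operator under the trace equals $(\partial T)(-T)^{p-1}(1+T)^{-1}$. It is thus holomorphic in trace
norm, and further derivatives may be taken under the trace.

Fix $\mu_0$ such that $R_0(\mu_0)$ exists, and define $T=T(s,\mu)$ by
$$
1+T:=(\Delta_s+\mu)R_0(\mu_0).
$$
Then $T=(sL_1+s^2L_2+\mu-\mu_0)R_0(\mu_0)$ is a polynomial with coefficients in $\cI_p$. Let $T_q$ be its
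part in degree $q$, and put
$$
F_q(s,\mu):={\det}_p\bigl(1+T_q(s,\mu)\bigr).
$$

\begin{lemma}\label{L:fred}
For each $s\in\C$ the function $F_q(s,\cdot)$ is a characteristic function of $\Delta_{s,q}$. If $m>2p$,
then $\partial_s^m\log F_q(s,\mu)\to0$ as $\mu\to+\infty$, uniformly for $s\in[0,2\pi]$.
\end{lemma}

\begin{proof}
We work in degree $q$. For $\partial=\partial_\mu$ the first term under the trace in \eqref{E:dlog} is
$R_s(\mu)$, and the sum is a polynomial in $\mu$ of degree at most $p-2$. Differentiating $p-1$ more times
gives \eqref{E:char}.

For $\partial=\partial_s$ the first term is $(\partial_s\Delta_s)R_s(\mu)$, and the sum is a polynomial in
$s$ of degree at most $2p-3$. Hence
$$
\partial_s^m\log F_q(s,\mu)=\tr\partial_s^{m-1}\bigl((\partial_s\Delta_s)R_s(\mu)\bigr).
$$
The operator on the right is a fixed linear combination of products of the factors
$(\partial_s\Delta_s)R_s(\mu)$ and $(\partial_s^2\Delta_s)R_s(\mu)$. Each product has at least $m/2>p$
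factors. Estimate $p$ of them in $\cI_p$ and the others in operator norm. By Lemma~\ref{L:spec}(i) and
H\"older's inequality, the trace norm tends to zero.
\end{proof}

\subsection*{An entire function without zeros}

Put
$$
G(s,\mu):=\prod_qF_q(s,\mu)^{(-1)^qq},
$$
and let $G^*(s)$ be the first non-zero Laurent coefficient of $G(s,\cdot)$ at $\mu=0$. Both $\tau(s)$ and
$G^*(s)$ may be discontinuous where an eigenvalue reaches zero, but their product is well behaved.

\begin{proposition}\label{P:hadamard}
There is a polynomial $P$ such that $\tau(s)G^*(s)=e^{P(s)}$ for all $s\in\C$.
\end{proposition}

\begin{proof}
We need two facts about a quasi-isomorphism $V\to C$ of finite dimensional complexes with bilinear forms.
First, if $\Delta^V$ is the Laplacian of $V$ and $V(0)$ its generalized kernel, then by
\cite[Lemma~3.3]{BH07}
\begin{equation}\label{E:fin}
\tau(V\to C)=\tau(V(0)\to C)\prod_q{\det}'(\Delta^V_q)^{(-1)^qq}.
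\end{equation}
Second, $\tau(V\to C)$ is the torsion of the acyclic mapping cone $V^*\oplus C^{*-1}$. In a homogeneous
basis of the cone it equals $\prod_q(\gamma_q/m_q^2)^{(-1)^q}$, where the $\gamma_q$ are the Gram
determinants and the $m_q$ are suitable non-zero minors of the differential, see \cite[Section~2]{T01}.
The same choice of minors works for all nearby complexes.

\emph{Step 1: $\tau G^*$ is entire and has no zeros.} Given $s_0\in\C$, choose $\epsilon>0$ such that
$\Delta_{s_0}$ has no eigenvalue with $0<|\nu|\leq\epsilon$. For $s$ near $s_0$ the spectral projection
$$
Q_s:=\frac1{2\pi\ii}\int_{|\mu|=\epsilon}R_s(\mu)\,d\mu
$$
is holomorphic in $s$. Let $V_s$ be its image. If $(e_i)$ is a homogeneous basis of $V_{s_0}$, then
$(Q_se_i)$ is a basis of $V_s$. By the second fact, $\tau(V_s\to C_s)$ is a fixed rational function of the
entries of
\begin{equation}\label{E:entries}
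\beta(Q_se_i,Q_se_j),\qquad\beta(d_sQ_se_i,Q_se_j),\qquad\Int_sQ_se_i,\qquad\delta_s,
\end{equation}
and it is holomorphic and non-zero near $s_0$. Next, the function
$$
H_q(s,\mu):=F_q(s,\mu)\big/\det\bigl((\Delta_s+\mu)|_{V_s^q}\bigr)
$$
has neither zeros nor poles in the disc $|\mu|\leq\epsilon$, by Lemma~\ref{L:fred}. On the boundary circle
it is holomorphic in $s$, so $H_q(s,0)$ is holomorphic by Cauchy's formula. Now \eqref{E:fin} gives
$$
\tau(s)G^*(s)=\tau(V_s\to C_s)\prod_qH_q(s,0)^{(-1)^qq},
$$
which is holomorphic and non-zero near $s_0$.

\emph{Step 2: $\tau G^*$ is a quotient of entire functions of finite order.} By \eqref{E:carleman} and
Cauchy's estimates, the Taylor coefficients at $\mu=0$ of $F_q(s,\mu)$ and of
$$
K_q(s,\mu):=F_q(s,\mu)(\Delta_{s,q}+\mu)^{-1}=R_0(\mu_0)\,{\det}_p(1+T_q)(1+T_q)^{-1}
$$
are entire functions of $s$ of finite order. Let $\phi_q(s)\mu^{l_q}$ be the first term in the Taylor series
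of $F_q$ which does not vanish identically in $s$. Apply Step~1 at a point $s_0$ where no $\phi_q$ vanishes.
For $s$ near $s_0$ the dimension of $\Omega_s^q(0)$ is the constant $l_q$. Hence $V_s=\Omega_s(0)$, and
$$
\tau(s)=\tau(V_s\to C_s),\qquad G^*(s)=\prod_q\phi_q(s)^{(-1)^qq}.
$$
In degree $q$ the projection $Q_s$ is now the residue of $K_q/F_q$ at $\mu=0$. Therefore $\phi_q(s)^{l_q}Q_s$
is a polynomial in the Taylor coefficients of $F_q$ and $K_q$. It follows that the entries \eqref{E:entries}
are quotients of entire functions of finite order. Such quotients form a field, so $\tau G^*$ agrees with one
of them near $s_0$. By Step~1 and the identity theorem it does so on all of $\C$.

By Step~1, the numerator and the denominator of this quotient have the same zeros, with multiplicities.
According to Hadamard's factorization theorem, two entire functions of finite order with the same zeros differ
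by the exponential of a polynomial.
\end{proof}

It remains to pass from the Fredholm determinant to the zeta determinant. We do this with a combination in
which the choice of determinant cancels.

\begin{proof}[Proof of Theorem~\ref{T:cut}]
Put $c_j:=(-1)^j\binom pj$. For real $s$ and large $\lambda>0$ define
\begin{equation}\label{E:PV}
Z_\lambda(s):=\tau(s)\,G^*(s)\prod_{j=1}^pG(s,j\lambda)^{c_j}.
\end{equation}
By Lemma~\ref{L:spec}(i) and the periodicity of the spectrum, $F_q(s,j\lambda)\neq0$ for all real $s$ and
$j\geq1$, once $\lambda$ is large. In view of Proposition~\ref{P:hadamard}, $Z_\lambda$ is then a smooth
function on $\R$ without zeros.

The $p$-th difference $\sum_{j=0}^pc_j\Pi(j\lambda)$ vanishes for every polynomial $\Pi$ of degree less than
$p$. Consequently, for each fixed $s$, \emph{the number $Z_\lambda(s)$ is unchanged if the $F_q(s,\cdot)$ are
replaced by any other characteristic functions.} It thus depends only on $\tau(s)$ and on the eigenvalues of
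the $\Delta_{s,q}$. In particular $Z_\lambda$ is even and $2\pi$-periodic.

The logarithmic derivative $u_\lambda:=Z_\lambda'/Z_\lambda$ is therefore odd and periodic, so $u_\lambda$ and
all its derivatives have mean zero. This implies
$\sup|u_\lambda^{(i)}|\leq2\pi\sup|u_\lambda^{(i+1)}|$ for all $i\geq0$. Choose $m$ larger than $2p$ and than
the degree of the polynomial $P$ in Proposition~\ref{P:hadamard}. By Lemma~\ref{L:fred},
$$
u_\lambda^{(m-1)}(s)=\sum_{j=1}^pc_j\,\partial_s^m\log G(s,j\lambda)\to0
\qquad\text{as $\lambda\to\infty$,}
$$
uniformly on $[0,2\pi]$. Hence $u_\lambda\to0$ uniformly, and
\begin{equation}\label{E:limit}
\lim_{\lambda\to\infty}Z_\lambda(\pi/2)/Z_\lambda(0)=1.
\end{equation}

On the other hand we may compute $Z_\lambda(0)$ and $Z_\lambda(\pi/2)$ with the characteristic functions
$D_q$ and $\tilde D_q$. Since the exponential factors in \eqref{E:S} agree for $M$ and $\tilde M$, this gives
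$$
\frac{Z_\lambda(\pi/2)}{Z_\lambda(0)}
=\frac{\cS(\tilde M)}{\cS(M)}\prod_{j=1}^p\prod_q
\biggl(\frac{\tilde D_q(j\lambda)}{D_q(j\lambda)}\biggr)^{c_j(-1)^qq}.
$$
The product tends to $1$ by Lemma~\ref{L:zeta}. Comparison with \eqref{E:limit} yields
$\cS(\tilde M)=\cS(M)$.
\end{proof}

\section{Bordism invariance and the proof of Theorem~\ref{T:main}}\label{S:bord}

No more analysis is needed. Theorems~\ref{T:anom} and \ref{T:cut} imply the following statement, of which
Theorem~\ref{T:main} is a special case.

\begin{theorem}\label{T:bord}
Let $n$ be odd, and let $W$ be a compact manifold of dimension $n+1$ with a flat complex vector bundle $E$
and a fiberwise non-degenerate symmetric bilinear form $b$. Then $\cS(\partial W)=1$.
\end{theorem}

\begin{proof}
Choose a Morse function $h\co W\to(0,1]$ with $h^{-1}(1)=\partial W$, whose critical points are interior and
have distinct values. After a homotopy supported in the interior, $b$ is parallel near each critical point,
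so that $(E,b)$ is standard there. For a regular value $c$, equip the closed $n$-manifold $N_c:=h^{-1}(c)$
with the restriction of $(E,b)$. Since $N_0=\emptyset$ and $N_1=\partial W$, it suffices to show that
$\cS(N_c)$ is independent of $c$.

Over an interval of regular values the gradient flow identifies the levels, and parallel transport along the
flow lines identifies their flat bundles. The form $b$ then changes by a homotopy, so $\cS(N_c)$ is constant
by Theorem~\ref{T:anom}.

Let $c$ be the value of a critical point of index $i$, and put $j:=n+1-i$. If $i=0$ or $j=0$, crossing $c$
creates or removes a sphere $S^n$ with the standard pair. This has no effect, because $\sigma(S^n)=1$ by
Corollary~\ref{C:spheres}. Otherwise the level changes by a surgery \cite[Section~3]{Mi65}. For small
$\epsilon>0$ we have
\begin{align*}
N_{c-\epsilon}&=A\cup U,&U&=S^{i-1}\times D^j,
\\
N_{c+\epsilon}&=A\cup V,&V&=D^i\times S^{j-1},
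\end{align*}
where the two copies of $A$, and their flat bundles, are identified by the flow. We may take $U$, $V$ and the
flow lines between $\partial U$ and $\partial V$ inside the neighborhood on which $(E,b)$ is standard. The two
bilinear forms on $A$ are then homotopic through forms which are standard near $\partial A$. By
Theorem~\ref{T:anom} we may assume that they coincide. Theorem~\ref{T:cut}, applied with $A_1=A$, $B_1=U$ and
$A_2=B_2=V$, gives
\begin{equation}\label{E:surgery}
\cS(N_{c-\epsilon})\,\sigma(S^i\times S^{j-1})=\cS(N_{c+\epsilon})\,\sigma(S^n).
\end{equation}
As $i+(j-1)=n$ is odd, one of the spheres $S^i$ and $S^{j-1}$ has odd dimension. Both values of $\sigma$ in
\eqref{E:surgery} are therefore $1$ by Corollary~\ref{C:spheres}, and
$\cS(N_{c-\epsilon})=\cS(N_{c+\epsilon})$.
\end{proof}

\subsection*{Proof of Theorem~\ref{T:main}}

Pull $(E,b)$ back to $W:=M\times[0,1]$. The boundary of $W$ consists of two copies of $(M,E,b)$, and no
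orientation enters the definition of $\cS$. Theorem~\ref{T:bord} thus gives
$\cS_{E,[b]}^2=\cS(\partial W)=1$. \qed

\section{Appendix; Remarks on the sign and on even dimensions}

Su and Zhang \cite{SZ08} showed that the sign in Theorem~\ref{T:main} is always positive. Theorem~\ref{T:bord}
reduces this to topology, at the price of one deep result. By a theorem of Suslin \cite[Section~4]{Su84}, the
map $B\GL(\C)^\delta\to B\GL(\C)$ induces an isomorphism in mod~$2$ homology. Here $\GL(\C)$ is the stable
general linear group, and $\delta$ indicates the discrete topology.

\begin{proposition}
In Theorem~\ref{T:main} one has $\cS_{E,[b]}=1$.
\end{proposition}

\begin{proof}
The non-degenerate symmetric forms on $\C^r$ make up the space $\GL_r(\C)/O_r(\C)$. Pairs $(E,b)$ of rank $r$
are thus classified by the total space $\cB_r$ of the associated bundle over $B\GL_r(\C)^\delta$. This bundle
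is pulled back from the associated bundle over $B\GL_r(\C)$, whose total space is $BO_r(\C)\simeq BO(r)$.
Adding standard pairs and passing to the limit, we obtain a map $\cB\to BO$ of fibrations with the same fiber,
which covers Suslin's map. Since $B\GL(\C)$ is simply connected, the Serre spectral sequence shows that
$\cB\to BO$ is an isomorphism in mod~$2$ homology.

The maps $BO(1)^r\to BO(r)$ are onto in mod~$2$ homology, and they lift to $\cB_r$ because $O(1)^r$ is discrete.
Together the lifts are thus onto the mod~$2$ homology of $\cB$. They are then onto its unoriented bordism as
well, since this is naturally the tensor product of mod~$2$ homology with the bordism ring \cite{CF64}. So,
after adding a standard pair, $(M,E,b)$ is bordant to a manifold carrying the complexification of a sum of flat
Euclidean line bundles. Theorem~\ref{T:bord} and Remark~\ref{R:pos} now imply $\cS_{E,[b]}>0$.
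\end{proof}

\begin{remark}
Theorem~\ref{T:anom} is stated for all closed manifolds in \cite[Theorem~1.1]{BH06}. If one grants it in that
generality, everything above extends to even $n\geq2$. The only other use of the parity of $n$ was to see that
the two values of $\sigma$ in \eqref{E:surgery} are $1$. To compute $\sigma(S^n)$ for even $n$, take $r=1$ and
the height function. The Hodge star shows that the product of determinants in \eqref{E:S} is $1$. If $v$ is the
volume, the harmonic forms $1$ and $\vvol_g/v$ integrate to an orthonormal basis of the Morse complex. Their
$\beta$-squares are $v$ and $1/v$, and both have even degree. Hence $\sigma(S^n)=1$. Now \eqref{E:double} gives
$\sigma(S^{i-1}\times S^j)\,\sigma(S^i\times S^{j-1})=1$. One of these factors is $1$ by
Corollary~\ref{C:spheres}, and hence so is the other.
\end{remark}

\end{document}
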